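# A Short Proof of the Comin–Rizzi Bound on Maximal Clique Listing via Bucketed Reverse Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal cliques of an $n$-vertex graph are the nodes of a reverse search tree that goes back to Tsukiyama et al. (1977). Makino and Uno (2004) found the children of one node with a square matrix product. Comin and Rizzi (2015) treated $n^2$ nodes with one rectangular product and obtained time delay $O(n^{2\omega(1,1,1/2)-2})=O(n^{2.093362})$. We give a short proof of their theorem. A single lemma on greedy completion yields both the tree and the matrix. The batched depth-first search is replaced by $n+1$ buckets, each emptied as soon as it is full, so that the bounds on memory and on the number of incomplete batches hold by construction. At the same delay, the bootstrapping time drops from $O(n^{5.3728639})$ to $O(n^{5.093362})$, and the space from $O(n^{4.2796})$ to $O(n^4)$.

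*Keywords:* Maximal Cliques, Enumeration, Time Delay, Reverse Search, Rectangular Matrix Multiplication.

## 1. Introduction

A *clique* of a graph $G$ is a set of pairwise adjacent vertices, and it is *maximal* if no vertex can be added to it. The *Maximal Clique Listing* problem (MCL) asks to output each maximal clique of $G$ exactly once. A graph with $n$ vertices can have as many as $3^{n/3}$ of them [12]. Algorithms are therefore compared by their *time delay*, the worst-case time between two consecutive outputs. A polynomial *bootstrapping* phase may precede the first output.

In 1977, Tsukiyama et al. [13] achieved delay $O(mn)$, where $m$ is the number of edges. In 1985, Chiba and Nishizeki [4] obtained $O(a(G)m)$, where $a(G)$ is the arboricity. In 1988, Johnson, Yannakakis and Papadimitriou [7] listed the cliques in lexicographic order with polynomial delay, using exponential space. In 2004, Makino and Uno [11] reached $O(n^\omega)$, where $\omega$ is the exponent of square matrix multiplication. Their algorithm is a *reverse search* [2]: it explores a tree on the maximal cliques, the *RS-tree*, by computing the children of each node. Conte et al. [6] later refined this search for sparse graphs and small memory.

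In 2015, Comin and Rizzi [5] computed the children of $n^2$ nodes together, by multiplying an $n^2\times n$ matrix by an $n\times n^2$ matrix. We denote the exponent of this product by
$$\rho=2\omega(1,1,1/2).$$
Their Theorem 1 lists the first $x$ maximal cliques in time $O(n^{\omega+3}+xn^{\rho-2})$ and space $O(n^4)$. Their Theorem 2 attains worst-case delay $O(n^{\rho-2})$, with the other bounds shown in Table 1. As in [5], bounds written in terms of $\omega$ and $\rho$ omit an arbitrarily small $\varepsilon>0$ in the exponent.

**Table 1.** Time and space bounds for MCL.

| Algorithm | Bootstrapping | Time Delay | Work Space |
|---|---|---|---|
| This paper | $O(n^{\rho+1})$ | $O(n^{\rho-2})$ | $O(n^4)$ |
| Comin–Rizzi [5] | $O(n^{\omega+3})$ | $O(n^{\rho-2})$ | $O(n^{\omega-\rho+6})$ |
| Makino–Uno [11] | – | $O(n^\omega)$ | $O(n^2)$ |
| Chiba–Nishizeki [4] | – | $O(a(G)m)$ | $O(m+n)$ |
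| Tsukiyama et al. [13] | – | $O(mn)$ | $O(m+n)$ |

**Contribution.** We give a short, self-contained proof of the following statement.

**Theorem 1.** *Let $R=R(n)\ge n^4$ be a known bound such that an $n^2\times n$ by $n\times n^2$ product of $0/1$ matrices can be computed in time $O(R)$ and space $O(n^4)$. Then Algorithm 2 lists the maximal cliques of any $n$-vertex graph, without repetitions, in space $O(n^4)$ and with*
$$\tau_{\mathtt{boot}}=O(nR),\qquad \tau_{\mathtt{delay}}=O(R/n^2).$$
*In particular, it outputs the first $x$ maximal cliques in time $O(nR+xR/n^2)$.*

The standard recursive algorithm allows $R=n^\mu$ for every $\mu>\rho$ (see Appendix A), which gives the first row of Table 1. The rectangular product splits into $n^2$ square products of order $n$, so $\rho\le\omega+2$. Hence
$$\rho+1\le\omega+3\qquad\text{and}\qquad 4\le\omega-\rho+6,$$
and Theorem 1 implies both theorems of [5].

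The numerical delay in [5] comes from Le Gall's bound $\omega(1,1,1/2)\le2.046681$ [9]. This inequality is strict, since $\omega(1,1,1/2)\le 2.044183$ [10]. So we may take $R=n^{4.093362}$, with no $\varepsilon$, and obtain
$$\tau_{\mathtt{boot}}=O(n^{5.093362}),\qquad\tau_{\mathtt{delay}}=O(n^{2.093362}).$$

The only earlier proof we know is that of [5]. We keep its central idea, one rectangular product for $n^2$ nodes, and its use of an output queue, a folklore device (see [3]). The tree is that of [11, 13]. The rest of the argument is replaced, in three ways.

1. *One membership test describes the tree.* In [5, 11], a child is recognized by two reconstructability conditions and a comparison with the index of the parent, each needing its own lemma or subroutine. We ask only whether the parent avoids a vertex $i$ and is the greedy completion of a maximal clique among the earlier neighbours of $i$. No parent or index has to be computed.
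2. *Buckets replace Batch-DFS.* In [5], one argument bounds the growth of a shared stack, and a three-colour invariant bounds the number of incomplete batches. Here both bounds can be read off the pseudocode. Emptying a buffer only when it is full is a familiar idea from external-memory data structures [1].
3. *All batches are treated alike.* In [5], incomplete batches are passed to the Makino–Uno algorithm. We need no second algorithm, and the delay follows from one inequality.

**Organization.** Section 2 fixes notation. Section 3 constructs the RS-tree, and Section 4 finds children by a matrix product. Section 5 explores the tree with buckets. Section 6 proves Theorem 1, and Section 7 concludes.

## 2. Background and Notation

Write $[i]=\{1,\dots,i\}$, with $[0]=\emptyset$. Let $G$ be a simple undirected graph on $V=[n]$, $n\ge 1$, stored as an adjacency matrix. For $S\subseteq V$, put $S_{<i}=S\cap[i-1]$. The set of neighbours of $j$ is $\Gamma(j)$; note that $j\notin\Gamma(j)$. Thus a clique $S$ can be enlarged by $j$ exactly when $S\subseteq\Gamma(j)$.

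For $X\subseteq V$, let $\mathcal M(X)$ be the family of maximal cliques of the induced subgraph $G[X]$, with $\mathcal M(\emptyset)=\{\emptyset\}$.

The *greedy* (or *lexicographic*) *completion* $\mathrm{lc}(S)$ of a clique $S$ is the result of the following *scan*: start from $K=S$ and, for $j=1,\dots,n$, add $j$ to $K$ if $K\subseteq\Gamma(j)$. The scan takes $O(n^2)$ time. Its result is a maximal clique of $G$, because a rejected vertex cannot become addable as $K$ grows. Put $K_0=\mathrm{lc}(\emptyset)$.

We work on a RAM with words of $O(\log n)$ bits, and store vertex sets as characteristic vectors.

## 3. The RS-Tree from Greedy Completions

For $X\subseteq V$ and $j\in V$, define
$$\mathcal L(X)=\{\mathrm{lc}(S): S\in\mathcal M(X)\},\qquad
F(X,j)=\begin{cases}X\setminus\Gamma(j)&\text{if } j\in X,\\ (X\cup[j])\setminus\Gamma(j)&\text{if } j\notin X.\end{cases}$$

**Lemma 1 (Completion Lemma).** *Let $X\subseteq V$.*

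1. *The map $\mathrm{lc}:\mathcal M(X)\to\mathcal L(X)$ is a bijection, with inverse $P\mapsto P\cap X$.*
2. *A clique $P$ lies in $\mathcal L(X)$ if and only if it meets $F(X,j)$ for every $j\in V$.*

*Proof of 1.* If $S\in\mathcal M(X)$, then $\mathrm{lc}(S)\cap X$ is a clique of $G[X]$ containing $S$, so it equals $S$.

*Proof of 2.* Put $S=P\cap X$. By item 1, $P\in\mathcal L(X)$ means that $S\in\mathcal M(X)$ and $\mathrm{lc}(S)=P$. The first condition says that $S\not\subseteq\Gamma(j)$ for all $j\in X$, that is, $P$ meets $F(X,j)$ for all $j\in X$.

Assume this, and run the scan from $S$. If the scan agrees with $P$ on all vertices before $j$, it reaches $j$ with $K=S\cup P_{<j}$.

- If $j\in X$, the scan adds nothing, so it agrees with $P$ on $j$.
- If $j\in P\setminus X$, the scan adds $j$, because $P$ is a clique. Also, $P$ meets $F(X,j)$ in $j$ itself.
- If $j\notin P\cup X$, the scan rejects $j$ exactly when $S\cup P_{<j}\not\subseteq\Gamma(j)$, that is, when $P$ meets $F(X,j)$.

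By induction on $j$, we have $\mathrm{lc}(S)=P$ if and only if $P$ meets every $F(X,j)$. ∎

Write $\mathcal L_i=\mathcal L([i])$, and observe that
$$F([i],j)=[\max(i,j)]\setminus\Gamma(j).\tag{1}$$
This set contains $F(X,j)$ whenever $X\subseteq[i]$. So Lemma 1 gives
$$\mathcal L(X)\subseteq\mathcal L_i\quad\text{for all }X\subseteq[i].\tag{2}$$
In particular,
$$\{K_0\}=\mathcal L_0\subseteq\mathcal L_1\subseteq\dots\subseteq\mathcal L_n=\mathcal M(V).$$
The *index* of a maximal clique is the least $i$ such that it lies in $\mathcal L_i$. For $i\in[n]$, define
$$A_i=\Gamma(i)\cap[i-1],\qquad \mathcal P_i=\{P\in\mathcal L(A_i): i\notin P\}.$$

**Proposition 1.** *Let $i\in[n]$. Every member of $\mathcal P_i$ has index less than $i$, and*
$$P\longmapsto\mathcal C(P,i)=\mathrm{lc}\big((P\cap A_i)\cup\{i\}\big)$$
*is a bijection from $\mathcal P_i$ onto the set of maximal cliques of index $i$.*

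*Proof.* The first claim follows from (2), since $A_i\subseteq[i-1]$. For the second, we parametrize both sides by
$$\mathcal S=\mathcal M(A_i)\setminus\mathcal M([i-1]).$$

*Fact 1. The members of $\mathcal P_i$ are the cliques $\mathrm{lc}(S)$ with $S\in\mathcal S$.*

Run the scan from some $S\in\mathcal M(A_i)$. If $S\in\mathcal M([i-1])$, it adds nothing before $i$ and then adds $i$. Otherwise it adds some $j<i$. This $j$ lies outside $A_i$ by the maximality of $S$, so $i$ is rejected.

*Fact 2. The maximal cliques of index $i$ are the cliques $\mathrm{lc}(S\cup\{i\})$ with $S\in\mathcal S$.*

Let $C=\mathrm{lc}(K)\in\mathcal L_i$, where $K=C\cap[i]\in\mathcal M([i])$. By (1), the conditions of Lemma 1 for $\mathcal L_{i-1}$ and $\mathcal L_i$ coincide when $j\ge i$. The conditions for $\mathcal L_{i-1}$ with $j<i$ say that $K\setminus\{i\}\in\mathcal M([i-1])$. So $C$ has index $i$ exactly when $K\setminus\{i\}\notin\mathcal M([i-1])$, which forces $i\in K$. The members of $\mathcal M([i])$ that contain $i$ are precisely the sets $S\cup\{i\}$ with $S\in\mathcal M(A_i)$, and Fact 2 follows.

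By Lemma 1, both parametrizations are injective, and $P=\mathrm{lc}(S)$ gives $S=P\cap A_i$. ∎

For $P\in\mathcal P_i$, we call $P$ the *parent* of $\mathcal C(P,i)$. Every maximal clique other than $K_0$ thus has exactly one parent, whose index is smaller. This defines the RS-tree, rooted at $K_0$.

For example, let $G$ be the cycle $1,2,3,4$. The root $\{1,2\}$ has the children $\{2,3\}$ and $\{1,4\}$, of indices $3$ and $4$. The remaining clique $\{3,4\}$ has index $4$ and parent $\mathrm{lc}(\{3\})=\{2,3\}$.

## 4. Reduction to a Rectangular Product

Let $M_G$ be the $n\times n^2$ matrix whose column $(i,j)\in[n]^2$ is the characteristic vector of $F(A_i,j)$. It can be built in $O(n^3)$ time.

**Proposition 2.** *Given a batch $\mathcal B$ of at most $n^2$ maximal cliques, all pairs $(P,i)$ with $P\in\mathcal B\cap\mathcal P_i$ can be found in time $O(R)$ and space $O(n^4)$.*

*Proof.* Let $M_{\mathcal B}$ be the $n^2\times n$ matrix whose rows are the characteristic vectors of the members of $\mathcal B$, padded with zero rows. The entry of $M_{\mathcal B}M_G$ in row $P$ and column $(i,j)$ is $|P\cap F(A_i,j)|$. By Lemma 1, $P\in\mathcal P_i$ if and only if $i\notin P$ and this entry is nonzero for every $j$. Reading the product takes $O(n^4)$ time. ∎

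## 5. Bucketed Reverse Search

We keep one list $B_i$, called a *bucket*, for each index $i=0,\dots,n$. A child is placed in the bucket of its index, and is completed only when that bucket is emptied.

**Algorithm 1.** Bucketed Reverse Search.

```
Procedure search(G)
1   build M_G;  put the empty clique in B_0;  let B_1, ..., B_n be empty
2   for i = 0, ..., n do flush(i)

SubProcedure flush(i)                    // batch and pairs are local
3   batch ← the list of lc(S) for S in B_i;  empty B_i
4   report every P in batch
5   pairs ← all (P,k) with P in batch and P ∈ 𝒫_k     // Proposition 2
6   for each (P,k) in pairs do
7       append (P ∩ A_k) ∪ {k} to B_k
8       if |B_k| = n² then flush(k)
```

A call to `flush` is *active* if it has started and not yet returned. Its *own* steps are those it performs outside its recursive calls.

**Proposition 3.** *Algorithm 1 reports every maximal clique exactly once, and uses $O(n^4)$ space. Moreover:*

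- *(a) at most $n+1$ calls are active at any time;*
- *(b) every call reports at most $n^2$ cliques, and all but at most $n+1$ calls report exactly $n^2$;*
- *(c) every call performs $O(R)$ own steps.*

*Proof.* By Proposition 1, the entries of $B_i$ complete to cliques of index $i$, and `flush(i)` appends only to buckets $B_k$ with $k>i$. Nested calls therefore have increasing arguments, which gives (a).

A bucket is emptied as soon as it has $n^2$ entries. Every call made at line 8 finds its bucket full, and line 2 makes $n+1$ calls. This gives (b).

A call computes at most $n^2$ completions, applies Proposition 2 once, and forms at most $n^3$ sets in $O(n)$ time each. The total is $O(R+n^4)=O(R)$, which gives (c).

*Correctness.* The root is reported once. Any other maximal clique receives one bucket entry for each report of its parent. By induction on the index, no clique is reported twice, so the algorithm halts. After line 2 calls `flush(i)`, all calls have argument at least $i$, so $B_i$ is never refilled. Hence all buckets end up empty. Every clique other than the root is therefore reported as often as its parent, that is, once.

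*Space.* Each of the $n+1$ buckets occupies $O(n^3)$ words. So does each active call, if a pair is stored as a pointer and a vertex. The $O(n^4)$ workspace of line 5 is released before line 6. ∎

## 6. A Listing Algorithm with Delay $O(R/n^2)$: The Proof of Theorem 1

By (c), there is an integer $d=\Theta(R/n^2)$ such that every call performs at most $n^2d$ own steps. We *pad* each call with idle steps, just before it returns, so that it performs exactly $n^2d$. We measure time by the total number of own steps performed so far. Let $r(t)$ be the number of cliques reported by time $t$, and put
$$q=2(n+1)n^2.$$

**Lemma 2.** *At every time $t$ of the padded run, $|r(t)-t/d|\le q$.*

*Proof.* Suppose that $f$ calls have returned by time $t$. By (a) and (b),
$$fn^2\le t/d\le(f+n+1)n^2,\qquad (f-n-1)n^2\le r(t)\le(f+n+1)n^2.$$
So $t/d$ and $r(t)$ both lie within $q/2$ of $fn^2$. ∎

The cliques can therefore be printed on a fixed timetable.

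**Algorithm 2.** Listing with Worst-Case Delay.

```
Procedure list(G)
1   run the padded search(G), appending reported cliques to a queue Q
2       meanwhile, at each time (q+x)·d, for x = 1, 2, ...,
        remove the head of Q and print it
3   when search(G) halts, print the cliques remaining in Q
```

The padding and the timetable need only countdown counters of $O(\log n)$ bits, which slow the run by a constant factor.

*Proof of Theorem 1.* If the search reaches time $(q+x)d$, then by Lemma 2 it has reported at least $x$ cliques, of which only $x-1$ have been printed. So line 2 never finds $Q$ empty. By Proposition 3 and line 3, each maximal clique is printed exactly once.

*Time.* After $O(n^3)$ initialization, the first output comes within $(q+1)d=O(nR)$ steps. Printing a clique takes $O(n)$ time. Hence each output is followed, within $O(d+n)=O(R/n^2)$ time, by the next output or by termination.

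*Space.* By time $t$, at most $t/d+q$ cliques have been reported and at least $t/d-q-1$ have been printed. So $Q$ holds at most $2q+1=O(n^3)$ cliques, which occupy $O(n^4)$ words. By Proposition 3, the search fits in the same bound. ∎

## 7. Conclusion

The Comin–Rizzi bound follows from one lemma on greedy completions, one bucket per index, and a fixed output timetable. Matrix multiplication enters only through $R$, so better algorithms for it carry over directly.

In particular, Uznański [14], extending OpenAI's proof that $\omega\le 9/4$, has recently shown that $\omega(1,1,1/2)=2$ in characteristic zero. With this value, both [5] and Theorem 1 give delay $O(n^{2+\varepsilon})$ for every $\varepsilon>0$. Theorem 1 does so with bootstrapping time $O(n^{5+\varepsilon})$ and space $O(n^4)$. Our proof does not depend on that result. We do not know whether nearly quadratic delay is possible without fast matrix multiplication.

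## Appendix A: Time and Space of the Rectangular Product

The $O(n^4)$ space bound for the product, which [5] also uses, comes from the usual block recursion (see [8, Chapter 15] for the method). We recall it for completeness.

Fix $\mu>\rho$. Then $\mu>4$, since the product has $n^4$ entries. Matrix multiplication exponents can equivalently be defined by counting the multiplications of bilinear algorithms [9, Section 1]. So, for some constant $s\ge2$, there is a bilinear algorithm over $\mathbb Q$ that multiplies an $s^2\times s$ matrix by an $s\times s^2$ matrix with at most $s^\mu$ multiplications.

Round $n$ up to a power of $s$ and apply this algorithm recursively to blocks. Compute the block products one at a time, adding the contribution of each to the output before starting the next. The time $T$ and the space $W$ then satisfy
$$T(n)\le s^\mu\,T(n/s)+O(n^4),\qquad W(n)\le W(n/s)+O(n^4).$$
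Hence $T(n)=O(n^\mu)$ and $W(n)=O(n^4)$.

Clearing denominators in the fixed algorithm multiplies the result by a known positive integer, which can be divided out at the end. The recursion has depth $O(\log n)$, so on $0/1$ inputs all intermediate integers have $O(\log n)$ bits.
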